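\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{{\rm fin}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A Nuclear Lie Group without Unitary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s\cong C^\infty(S^1)$ be the nuclear Fr\'echet space on which loop groups are modelled. We construct a connected regular Lie group, modelled on $s$, which has no nontrivial continuous unitary representation. Thus the Gelfand--Raikov theorem, which Banaszczyk extended to commutative nuclear Lie groups, fails for noncommutative ones. More precisely, let $A$ be a real algebra containing elements $x_1,x_2,y_1,y_2$ with $y_ix_j=\delta_{ij}$. We prove that a unitary representation of the elementary group $E_n(A)$, $n\geq3$, is trivial as soon as it is continuous along the elementary one-parameter subgroups. The proof iterates an uncertainty principle for covering numbers. As applications, our group has no nontrivial projective representation and no quasi-invariant measure on any Polish completion, and the full symplectic group of an infinite dimensional Hilbert space has no nontrivial unitary representation, as Neeb expected.
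\end{abstract}

\tableofcontents

\section{Introduction}\label{Section Introduction}

By the Gelfand--Raikov theorem, the irreducible continuous unitary representations of a locally compact group separate its points (\cite{GR}). An infinite dimensional Lie group has no Haar measure, and one would like a condition on its model space which can take the place of local compactness. The natural candidate is nuclearity, which is known to suffice for regular commutative groups. We prove that it does not suffice in general, even if reducible representations are allowed. Here is the main result; the terminology is recalled in Section \ref{Section Preliminaries}.

\begin{thm}\label{Thm main}
There is a connected infinite dimensional Lie group $G$ with the following properties.

$(1)$ Its model space is isomorphic to the nuclear Fr\'echet space $C^\infty(S^1)$.

$(2)$ It is the identity component of the unit group of an $m$-convex Fr\'echet continuous inverse algebra. In particular it is regular and analytic, and its exponential map is a local diffeomorphism at $0$.

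$(3)$ It has a faithful norm continuous representation by invertible operators on a Hilbert space.

$(4)$ Every unitary representation of $G$ which is strongly continuous on each smooth one-parameter subgroup is trivial. In particular, every continuous unitary representation of $G$ is trivial.
\end{thm}

The obstruction behind $(4)$ is algebraic. No topology on the coefficient algebra appears in it.

\begin{thm}\label{Thm vanishing}
Let $A$ be a unital associative real algebra containing elements $x_1,x_2,y_1,y_2$ such that $y_ix_j=\delta_{ij}1$. Let $n\geq3$, and let $\pi$ be a unitary representation of the group $E_n(A)$ generated by the elementary matrices $e_{ij}(a)$. If $t\mapsto\pi(e_{ij}(ta))$ is strongly continuous on $\R$ for all $a\in A$ and $i\neq j$, then $\pi$ is trivial.
\end{thm}

When Haar measure or honest representations are missing, one usually completes the group or twists it by a cocycle. Neither helps here.

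\begin{cor}\label{Cor measure}
The group $G$ has no nontrivial continuous projective unitary representation. If $G\to\widehat{G}$ is a nontrivial continuous homomorphism to a Polish group, no nonzero $\sigma$-finite Borel measure on $\widehat{G}$ is quasi-invariant under the left translations by $G$.
\end{cor}

In the introduction of \cite{Nee}, Neeb asks which structural features of a Banach--Lie group obstruct the existence of unitary representations, and expects that the full symplectic group has only trivial ones. Theorem \ref{Thm vanishing} provides such a feature and confirms the expectation.

\begin{cor}\label{Cor Sp}
Let $\cH$ be an infinite dimensional complex Hilbert space. The Banach--Lie groups $GL(\cH)$ and $Sp(\cH)$ have no nontrivial continuous unitary representation, on Hilbert spaces of any dimension.
\end{cor}

The rest of this section describes the background and the idea of the proofs.

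We first recall why nuclearity is the natural hypothesis. By the Bochner--Minlos theorem, a continuous positive definite function on a nuclear space is the Fourier transform of a measure on the dual space (\cite{GV}), just as for locally compact abelian groups. A connected regular commutative Lie group is the quotient of its model space by a discrete subgroup (\cite{MT}). Banaszczyk proved that the continuous characters separate the points of such a quotient of a nuclear Fr\'echet space (\cite{Ban2}, see also \cite{Ban3}). He also found such quotients of Banach spaces which have no nontrivial continuous unitary representation (\cite{Ban1}). The classical noncommutative examples point in the same direction: loop groups and diffeomorphism groups are nuclear, and they have quasi-invariant measures on suitable completions (\cite{MM}, \cite{Shv}). To our knowledge, it was not known whether the continuous unitary representations separate the points of every regular Lie group modelled on a nuclear Fr\'echet space.

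Topological groups without nontrivial continuous unitary representations are called exotic. The first examples are due to Herer and Christensen (\cite{HC}). Apart from Banaszczyk's groups, the known examples include the group of increasing homeomorphisms of the interval (\cite{Meg}) and unit groups of rings which are complete for a rank metric (\cite{CT}, \cite{ST}, \cite{Jia}). The last family is the closest to ours in form, and in \cite{Jia} triviality is also proved first on an elementary subgroup. Those groups are not Lie groups, and we have no rank metric at our disposal. All that we use is continuity along countably many copies of $\R$.

Let us outline the proof of Theorem \ref{Thm vanishing}. There are $D=2^k$ words $x_w$ of length $k$ in $x_1,x_2$. Let $Q_u$, $P_w$ and $Z_{uw}$ be the self-adjoint generators of $\pi(e_{12}(tx_u))$, $\pi(e_{23}(tx_w))$ and $\pi(e_{13}(tx_ux_w))$. They satisfy Heisenberg relations, with the central $D\times D$ matrix $Z$ in the role of Planck's constant. Suppose that, in a given state, both $Q$ and $P$ are known to precision $\tau$ per coordinate. The uncertainty principle forces most singular values of $Z$ to be $O(\tau^2)$. Such matrices occupy a small volume: a bounded number of bits per entry specifies them to precision
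$$\tau^2/\sqrt{D}$$
per entry. Now the entries of $Z$ are the generators attached to the words of length $2k$, so the argument can be repeated. If $\tau=\rho^k$, one step replaces $\rho$ by $2^{-1/4}\rho$, and after finitely many steps $\rho<1$. The same holds for the words in $y_1,y_2$. But the $y$-words are dual to the $x$-words, and their Planck constant, the generator of $\pi(e_{13}(t))$, does not depend on $k$. It must therefore vanish.

Two points need care. The iteration needs some finite $\rho$ to start from, and we have to extract it from the group relations alone. Also, the gain $\sqrt{D}$ cannot be seen in the norm of $Z$, since $Z$ may have a few very large singular values. This is why we work with covering numbers.

We close with a guide to the sections.

Section \ref{Section Preliminaries} collects what we need about Lie groups, the space $s$ and spectral measures.

In Section \ref{Section Settings}, we attach spectral measures to a representation of $E_3(A)$ and formulate a statement about their covering numbers, Theorem \ref{Thm small}.

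In Section \ref{Section Uncertainty}, we prove two finite dimensional estimates. In Section \ref{Section Vanishing}, we deduce Theorem \ref{Thm small} and Theorem \ref{Thm vanishing} from them.

In Section \ref{Section Group}, we construct the nuclear coefficient algebra and prove Theorem \ref{Thm main}.

Section \ref{Section Applications} contains the proofs of the corollaries.

\section{Preliminaries}\label{Section Preliminaries}

A unitary representation is a homomorphism to the unitary group of a complex Hilbert space, not necessarily separable. It is called continuous if it is continuous for the strong operator topology, and trivial if every group element acts as the identity.

\subsection{Unit groups and elementary groups}

\begin{dfn}
A unital Fr\'echet algebra is \emph{$m$-convex} if its topology is given by submultiplicative seminorms. It is a \emph{continuous inverse algebra} if its unit group is open and the inversion is continuous.
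\end{dfn}

In an $m$-convex algebra the inversion is automatically continuous. Both properties pass to matrix algebras.

\begin{thm}[\cite{Glo}, \cite{GN}]\label{Thm GN}
The unit group of an $m$-convex Fr\'echet continuous inverse algebra $R$ is an analytic Lie group modelled on $R$. Its exponential map is a local analytic diffeomorphism at $0$. It is regular in Milnor's sense: every smooth curve $[0,1]\to R$ is the logarithmic derivative of a smooth curve in the group starting at $1$, whose end point depends smoothly on the given curve.
\end{thm}

Let $A$ be a unital ring. For $i\neq j$, the matrix $e_{ij}(a)$ differs from the identity only by the entry $a$ at the position $(i,j)$. These matrices generate a subgroup $E_n(A)$ of $GL_n(A)$. The map $a\mapsto e_{ij}(a)$ is a homomorphism from the additive group, elementary matrices in the same row or in the same column commute, and
\begin{equation}\label{Eq Steinberg}
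e_{ij}(a)e_{jl}(b)=e_{il}(ab)e_{jl}(b)e_{ij}(a)\qquad(i,j,l\text{ distinct}).
\end{equation}

\subsection{The space $s$}

Let $s$ be the nuclear Fr\'echet space of rapidly decreasing complex sequences. Fourier series give $C^\infty(S^1,E)\cong s\widehat{\otimes}E$ for every complex Fr\'echet space $E$. We have $s\oplus s\cong s\widehat{\otimes}s\cong s$, and as a real space $s$ is isomorphic to $C^\infty(S^1,\R)$. Quotients of $s$ by closed subspaces are nuclear. We use the following consequence of the theorems of Vogt and Vogt--Wagner.

\begin{thm}[{\cite[Chapter 31]{MV}}]\label{Thm Vogt}
Let $E$ be a Fr\'echet space which is a quotient of $s$. Suppose that its topology is given by norms $|\cdot|_0\leq|\cdot|_1\leq\cdots$ with $|a|_p^2\leq|a|_0|a|_{2p}$, so that $E$ has the property $(DN)$. Then $E$ is isomorphic to a complemented subspace of $s$.
\end{thm}

\subsection{Spectral measures and Heisenberg triples}

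Self-adjoint operators are said to commute if their spectral projections do. A countable commuting family $\chi=(\chi(w))_{w\in I}$ has a joint spectral measure on $\R^I$. We write $\one_S(\chi)$ for the projection attached to a Borel set $S\subseteq\R^I$.

\begin{dfn}
A \emph{Heisenberg triple} $(Q,P,Z)$ of size $D$ consists of commuting families $Q=(Q_u)$, $P=(P_w)$ and $Z=(Z_{uw})$ of self-adjoint operators, where $u$ and $w$ run over a set with $D$ elements, such that $Z$ commutes with $Q$ and with $P$, and
$$e^{\ii\alpha\cdot Q}e^{\ii\beta\cdot P}=e^{\ii\sum\alpha_u\beta_wZ_{uw}}\,e^{\ii\beta\cdot P}e^{\ii\alpha\cdot Q}\qquad(\alpha,\beta\in\R^D).$$
We regard the spectral measure of $Z$ as a measure on the space $M_D(\R)$ of matrices.
\end{dfn}

Such a triple is a continuous unitary representation of a finite dimensional two-step nilpotent Lie group. It is a direct sum of separable ones, and each of these is a direct integral of triples in which $Z$ is a numerical matrix. If $D=1$ and $Z$ is a number $\sigma>0$, the Stone--von Neumann theorem says that $(Q,P)$ is a multiple of $(x,\ii\sigma\,d/dx)$ on $L^2(\R)$ (\cite{Fol}).

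\section{Settings and reduction of the problem}\label{Section Settings}

Every elementary matrix in $E_n(A)$ lies in a copy of $E_3(A)$ obtained by choosing three indices. Hence it is enough to prove Theorem \ref{Thm vanishing} for $n=3$.

Until the end of Section \ref{Section Vanishing}, $A$ is a unital real algebra, and $\pi$ is a unitary representation of $E_3(A)$ on $\cH$ such that all the maps $t\mapsto\pi(e_{ij}(ta))$ are strongly continuous. The relation $y_ix_j=\delta_{ij}$ will enter only at the last step. For the moment we fix two \emph{arbitrary} elements $x_1,x_2\in A$.

Let $W_k=\{1,2\}^k$ and $W=\bigcup_{k\geq1}W_k$, and put $x_w=x_{w_1}\cdots x_{w_k}$ for $w\in W_k$. Concatenation identifies $W_k\times W_k$ with $W_{2k}$, and hence $M_{2^k}(\R)$ with $\R^{W_{2k}}$. The length $k$ will always run over
$$\DD=\{1,2,4,8,\dots\}.$$

\begin{dfn}
For $i\neq j$ and $w\in W$, the self-adjoint operator $\chi_{ij}(w)$ is defined by
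$$\pi(e_{ij}(tx_w))=e^{\ii t\chi_{ij}(w)}.$$
We write $\chi_{ij}=(\chi_{ij}(w))_{w\in W}$ and $\chi_{ij}^k=(\chi_{ij}(w))_{w\in W_k}$. These are commuting families.
\end{dfn}

By (\ref{Eq Steinberg}), for distinct $i,j,l$,
\begin{equation}\label{Eq triple}
(\chi_{ij}^k,\ \chi_{jl}^k,\ \chi_{il}^{2k})\text{ is a Heisenberg triple of size }2^k.
\end{equation}

The next definition gives a meaning to the phrase ``specified to precision $\tau$ by a bounded number of bits per coordinate.''

\begin{dfn}
Let $\tau>0$ and $h\geq0$. A Borel set in $\R^D$ is \emph{$(\tau,h)$-small} if it is covered by at most $e^{hD}$ closed Euclidean balls of radius $\tau\sqrt{D}$.
\end{dfn}

Smallness is preserved when $\tau$ or $h$ increases. Theorem \ref{Thm vanishing} will be obtained by applying the following statement twice.

\begin{thm}\label{Thm small}
Let $v\in\cH$, $\varepsilon>0$ and $\rho>0$. There exist $h\geq0$ and $(\rho^k,h)$-small sets $K_k\subseteq\R^{W_k}$, $k\in\DD$, such that
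$$\limsup_{k\to\infty}\|v-\one_{K_k}(\chi_{ij}^k)v\|\leq\varepsilon\qquad\text{for all }i\neq j.$$
\end{thm}

We divide its proof into two tasks: to obtain it for one large $\rho$, and to pass from $\rho$ to $2^{-1/4}\rho$. Both rely on the next section.

\section{The uncertainty principle and the covering estimate}\label{Section Uncertainty}

Let $\sigma_1(F)\geq\cdots\geq\sigma_D(F)$ be the singular values of $F\in M_D(\R)$. For $\tau>0$ we put
$$\Delta_\tau(F)=\prod_{l=1}^D\Bigl(1+\frac{\sigma_l(F)}{\tau^2}\Bigr).$$
We first show that $\Delta_\tau(Z)$ cannot be large if $Q$ and $P$ lie in small sets. Then we show that the matrices for which $\Delta_\tau$ is not large form a small set.

\subsection{The uncertainty principle}

We begin with a standard Gaussian computation.

\begin{lemma}\label{Lem Gauss}
Let $(Q,P,F)$ be a Heisenberg triple of size $D$ in which $F$ is a numerical matrix. For $q,p\in\R^D$ and $\tau>0$,
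$$\bigl\|e^{-|Q-q|^2/2\tau^2}e^{-|P-p|^2/2\tau^2}\bigr\|^2\leq\Delta_\tau(F)^{-1}.$$
\end{lemma}
\begin{proof}
Passing to the triple $((Q-q)/\tau,(P-p)/\tau,F/\tau^2)$, we may assume that $q=p=0$ and $\tau=1$. After orthogonal changes of the coordinates of $Q$ and of $P$, the matrix $F$ is diagonal with entries $\sigma_l(F)$. Then the pairs $(Q_l,P_l)$ commute with one another, and our operator is the product of the operators $T_l=e^{-Q_l^2/2}e^{-P_l^2/2}$. It suffices to show that $\|T_l\|^2\leq(1+\sigma)^{-1}$, where $\sigma=\sigma_l(F)$.

This is clear if $\sigma=0$. If $\sigma>0$, then $T_lT_l^*$ is a multiple of the operator
$$e^{-x^2/2}\,e^{\sigma^2d^2/dx^2}\,e^{-x^2/2}$$
on $L^2(\R)$, which has a positive symmetric kernel. For $c>0$ the middle factor maps $e^{-cx^2/2}$ to
$$(1+2\sigma^2c)^{-1/2}\exp\Bigl(-\frac{cx^2}{2(1+2\sigma^2c)}\Bigr).$$
It follows that $e^{-\gamma x^2/2}$, with $\gamma=\sqrt{1+\sigma^{-2}}$, is a positive eigenfunction with eigenvalue $(\sigma+\sqrt{1+\sigma^2})^{-1}\leq(1+\sigma)^{-1}$. By the Schur test, this eigenvalue bounds the norm.
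\end{proof}

\begin{pro}\label{Prop uncertainty}
Let $(Q,P,Z)$ be a Heisenberg triple of size $D$, let $K,K'\subseteq\R^D$ be $(\tau,h)$-small, and let $B=\{F\mid\Delta_\tau(F)>\Lambda\}$, where $\Lambda>0$. Then
$$\|\one_K(Q)\one_{K'}(P)\one_B(Z)\|\leq e^{(2h+1)D}\Lambda^{-1/2}.$$
\end{pro}
\begin{proof}
By the direct integral decomposition, we may assume that $Z$ is a numerical matrix in $B$. Partition each of $K$ and $K'$ into at most $e^{hD}$ Borel pieces, each contained in a ball of radius $\tau\sqrt{D}$. If a piece lies in the ball with centre $q$, its indicator function is the product of $e^{-|\xi-q|^2/2\tau^2}$ and a function bounded by $e^{D/2}$. By Lemma \ref{Lem Gauss}, each pair of pieces contributes an operator of norm at most $e^D\Lambda^{-1/2}$. There are at most $e^{2hD}$ pairs.
\end{proof}

We define a compact set of matrices by
$$\Sigma_D(\tau,h)=\{F\in M_D(\R)\mid\Delta_\tau(F)\leq e^{(4h+4)D}\}.$$

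\begin{cor}\label{Cor uncertainty}
In the situation of Proposition \ref{Prop uncertainty}, every vector $v$ satisfies
$$\|v-\one_{\Sigma_D(\tau,h)}(Z)v\|\leq e^{-D}\|v\|+\|v-\one_K(Q)v\|+\|v-\one_{K'}(P)v\|.$$
\end{cor}
\begin{proof}
Put $p=\one_K(Q)$, $q=\one_{K'}(P)$ and $r=1-\one_{\Sigma_D(\tau,h)}(Z)$. The projection $r$ commutes with $p$ and $q$, and $\|pqr\|\leq e^{-D}$ by Proposition \ref{Prop uncertainty}. Now use $\|rv\|\leq\|rpqv\|+\|v-pqv\|$ and $v-pqv=(v-pv)+p(v-qv)$.
\end{proof}

\subsection{The covering estimate}

The factor $\sqrt{D}$ in the next proposition is the gain which drives the iteration.

\begin{pro}\label{Prop covering}
Let $D$ be even. As a subset of $\R^{D^2}$, the set $\Sigma_D(\tau,h)$ is $(\tau^2/\sqrt{D},\,16h+19)$-small.
\end{pro}
\begin{proof}
We estimate a volume and then use a packing argument. By scaling we may assume that $\tau=1$. Put $S_\kappa=\{F\mid\Delta_1(F)\leq e^{\kappa D}\}$. We show that $S_\kappa$ is covered by at most $e^{(4\kappa+3)D^2}$ balls of radius $\sqrt{D}$ for the Hilbert--Schmidt norm. The case $\kappa=4h+4$ is the assertion.

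The volume is controlled by a matrix integral of Hua's type (\cite{Hua}), which we compute directly. For $\nu>D/2$ let
$$J(\nu)=\int_{\R^D}(1+|r|^2)^{-\nu}dr=\pi^{D/2}\frac{\Gamma(\nu-D/2)}{\Gamma(\nu)}.$$
This function is decreasing. Since $D$ is even, $\Gamma(3D/2)/\Gamma(D)\geq D^{D/2}$, so that $J(3D/2)\leq(\pi/D)^{D/2}$. Let $r_1^T,\dots,r_D^T$ be the rows of $F$ and put $C_l=1+\sum_{j\leq l}r_jr_j^T$. Then $C_0=1$, $C_D=1+F^TF$ and $\det C_l=(1+r_l^TC_{l-1}^{-1}r_l)\det C_{l-1}$. Hence
$$\int_{\R^D}(\det C_l)^{-\nu}dr_l=J(\nu)(\det C_{l-1})^{-(\nu-1/2)}.$$
Integrating over $r_D,\dots,r_1$ in this order, we obtain
$$\int_{M_D(\R)}\det(1+F^TF)^{-2D}dF=\prod_{l=0}^{D-1}J\Bigl(2D-\frac{l}{2}\Bigr)\leq\Bigl(\frac{\pi}{D}\Bigr)^{D^2/2}.$$
On $S_\kappa$ we have $\det(1+F^TF)\leq\Delta_1(F)^2\leq e^{2\kappa D}$. Therefore
\begin{equation}\label{Eq volume}
\vol(S_\kappa)\leq e^{4\kappa D^2}(\pi/D)^{D^2/2}.
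\end{equation}

Next let $F\in S_\kappa$ and $\|F-F'\|_{HS}\leq\sqrt{D}/2$. Mirsky's inequality $\sum_l|\sigma_l(F)-\sigma_l(F')|^2\leq\|F-F'\|_{HS}^2$ (\cite{Mir}) gives $\sum_l|\sigma_l(F)-\sigma_l(F')|\leq D/2$. Since $\log(1+\sigma)$ is $1$-Lipschitz on $[0,\infty)$, we get $F'\in S_{\kappa+1/2}$.

Take a subset of $S_\kappa$ whose points have mutual distances greater than $\sqrt{D}$. The balls of radius $\sqrt{D}/2$ around these points are disjoint and lie in $S_{\kappa+1/2}$. Each contains a cube of side $1/\sqrt{D}$, of volume $D^{-D^2/2}$. By (\ref{Eq volume}), the number of points is at most
$$e^{(4\kappa+2)D^2}\pi^{D^2/2}\leq e^{(4\kappa+3)D^2}.$$
A maximal such subset gives the required covering.
\end{proof}

\section{The spectral measures and the vanishing theorem}\label{Section Vanishing}

We return to the setting of Section \ref{Section Settings}.

\subsection{Shears}

Two distinct off-diagonal positions are called \emph{adjacent} if they lie in the same row or in the same column. The corresponding families $\chi_{ij}$ commute, and a scalar elementary matrix acts on their joint spectral measure by a shear. This action is familiar from proofs of property (T) (\cite{Bur}, \cite{Sha}). We need only its continuity.

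\begin{lemma}\label{Lem shear}
Let $\chi$ and $\chi'$ be the families at two adjacent positions. Let $Y\subseteq\R^W\times\R^W$ be a Borel set such that $\{t\in\R\mid(\xi+t\xi',\xi')\in Y\}$ is Lebesgue null for every $(\xi,\xi')$. Then $\one_Y(\chi,\chi')=0$.
\end{lemma}
\begin{proof}
For distinct $i,j,l$ and $t\in\R$, we have
$$e_{lj}(t)^{-1}e_{il}(a)e_{lj}(t)=e_{il}(a)e_{ij}(ta),\qquad e_{ji}(t)e_{il}(a)e_{ji}(t)^{-1}=e_{il}(a)e_{jl}(ta).$$
Moreover $e_{lj}(t)$ commutes with $e_{ij}(a)$, and $e_{ji}(t)$ commutes with $e_{jl}(a)$. So, for a row as well as for a column, there is a strongly continuous unitary group $U_t$ with
$$U_t\one_Y(\chi,\chi')U_t^*=\one_{Y_t}(\chi,\chi'),\qquad Y_t=\{(\xi,\xi')\mid(\xi+t\xi',\xi')\in Y\}.$$
By Fubini's theorem, $\int_\R\|\one_{Y_t}(\chi,\chi')v\|^2dt=0$ for every $v\in\cH$. The integrand is continuous in $t$, so it vanishes at $t=0$.
\end{proof}

\begin{cor}\label{Cor central}
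Let $L\subseteq\R^W$ be a linear subspace which is a Borel set. Then the projection $\one_L(\chi_{ij})$ does not depend on $(i,j)$. In particular it commutes with all the operators $\chi_{ij}(w)$.
\end{cor}
\begin{proof}
If $\xi'\notin L$, there is at most one $t$ with $\xi+t\xi'\in L$. Lemma \ref{Lem shear}, applied to $Y=L\times(\R^W\setminus L)$, gives $\one_L(\chi)\leq\one_L(\chi')$ for adjacent positions. By symmetry equality holds. Finally, consecutive positions in the list $(1,2)$, $(1,3)$, $(2,3)$, $(2,1)$, $(3,1)$, $(3,2)$ are adjacent.
\end{proof}

\subsection{The exponential bound}

For an integer $R\geq1$, consider the Borel linear subspace
$$L_R=\Bigl\{\xi\in\R^W\Bigm|\sup_{k\in\DD}\,R^{-k}\max_{w\in W_k}|\xi(w)|<\infty\Bigr\}.$$
By Corollary \ref{Cor central}, $z_R=\one_{L_R}(\chi_{ij})$ is independent of $(i,j)$.

\begin{pro}\label{Prop exponential}
The projections $z_R$ increase strongly to $1$ as $R\to\infty$.
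\end{pro}
\begin{proof}
Put $m_k(\xi)=1+\max_{w\in W_k}|\xi(w)|$. We first compare $m_k$ at adjacent positions. Then we use the uncertainty principle to show that $m_k$ is almost submultiplicative.

For $N\in\DD$ let
$$Y_N=\{(\xi,\xi')\mid m_k(\xi')\leq k\,m_k(\xi)\text{ for all }k\in\DD,\ k\geq N\},$$
and put $p_N=\one_{Y_N}(\chi_{13},\chi_{12})$ and $q_N=\one_{Y_N}(\chi_{13},\chi_{23})$. We claim that $p_N$ and $q_N$ increase to $1$. Fix $(\xi,\xi')$ and $k$, and choose $w\in W_k$ maximizing $|\xi'(w)|$. If $m_k(\xi')>k\,m_k(\xi+t\xi')$, then $|\xi(w)+t\xi'(w)|<|\xi'(w)|/k$. This confines $t$ to an interval of length $2/k$. Since $\sum_{k\in\DD}2/k<\infty$, almost every $t$ lies in only finitely many of these intervals. Hence Lemma \ref{Lem shear} applies to the complement of $\bigcup_NY_N$, and the claim follows.

Now let
$$B_k=\{\xi\in\R^W\mid m_{2k}(\xi)>k^3m_k(\xi)^2\}.$$
Partition $\bigcup_{k\geq N}B_k$ into countably many Borel sets $S$ with the following property: there are $k\in\DD$ with $k\geq N$, words $u,w\in W_k$ and an integer $n\geq1$ such that
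$$n\leq m_k(\xi)<n+1,\qquad 1+|\xi(uw)|>k^3n^2\qquad\text{for all }\xi\in S.$$
Fix such an $S$, and put $r=\one_S(\chi_{13})$, $\tau=2kn$ and $K=[-\tau,\tau]$. The projection $r$ commutes with $\chi_{12}$, $\chi_{23}$, $p_N$ and $q_N$. By the definition of $Y_N$,
$$p_Nr\leq\one_K(\chi_{12}(u)),\qquad q_Nr\leq\one_K(\chi_{23}(w)).$$
The set $K$ is $(\tau,0)$-small, and $1+|\xi(uw)|/\tau^2>k/4$ on $S$. Applying Proposition \ref{Prop uncertainty} to the triple $(\chi_{12}(u),\chi_{23}(w),\chi_{13}(uw))$ of size $1$, we get
$$\|p_Nq_Nr\|\leq\|\one_K(\chi_{12}(u))\one_K(\chi_{23}(w))\,r\|\leq e\,(k/4)^{-1/2}\leq6/\sqrt{N}.$$
The projections $r$ for different $S$ are orthogonal and commute with $p_Nq_N$, so the same bound holds for their sum. Let $B_\infty$ be the set of $\xi$ which lie in infinitely many $B_k$. We conclude that $\|p_Nq_N\one_{B_\infty}(\chi_{13})\|\leq6/\sqrt{N}$. As $p_Nq_N\to1$ strongly, $\one_{B_\infty}(\chi_{13})=0$.

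If $\xi\notin B_\infty$, then for all large $k\in\DD$,
$$\frac{\log m_{2k}(\xi)}{2k}\leq\frac{\log m_k(\xi)}{k}+\frac{3\log k}{2k}.$$
The last term is summable over $\DD$. Hence $k^{-1}\log m_k(\xi)$ is bounded on $\DD$, and $\xi$ lies in some $L_R$.
\end{proof}

\subsection{The iteration and the conclusion}

\begin{proof}[Proof of Theorem \ref{Thm small}]
By Proposition \ref{Prop exponential}, there is an $R$ with $\|v-z_Rv\|\leq\varepsilon$. By Corollary \ref{Cor central}, the subspace $z_R\cH$ reduces all the operators $\chi_{ij}(w)$. Call a number $\lambda>0$ \emph{good} if there exist $h\geq0$ and $(\lambda^k,h)$-small sets $K_k\subseteq\R^{W_k}$, $k\in\DD$, such that
$$\one_{K_k}(\chi_{ij}^k)\to1\quad\text{strongly on }z_R\cH,\quad\text{for all }i\neq j.$$
It suffices to prove that every positive number is good. Clearly, any number larger than a good one is good.

The number $2R$ is good. Indeed, the cube $K_k=[-(2R)^k,(2R)^k]^{W_k}$ is $((2R)^k,0)$-small. Each $\xi\in L_R$ satisfies $\xi|_{W_k}\in K_k$ for all large $k\in\DD$, and dominated convergence applies.

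Suppose that $\lambda$ is good, with $h$ and $K_k$ as above. Put $K'_1=\emptyset$ and
$$K'_{2k}=\Sigma_{2^k}(\lambda^k,h)\subseteq\R^{W_{2k}}.$$
Since $\lambda^{2k}/\sqrt{2^k}=(2^{-1/4}\lambda)^{2k}$, Proposition \ref{Prop covering} shows that $K'_{2k}$ is $((2^{-1/4}\lambda)^{2k},16h+19)$-small. Given $i\neq l$, let $j$ be the third index. For $v'\in z_R\cH$, Corollary \ref{Cor uncertainty} applied to the triple (\ref{Eq triple}) gives
$$\|v'-\one_{K'_{2k}}(\chi_{il}^{2k})v'\|\leq e^{-2^k}\|v'\|+\|v'-\one_{K_k}(\chi_{ij}^k)v'\|+\|v'-\one_{K_k}(\chi_{jl}^k)v'\|,$$
and the right hand side tends to $0$. Thus $2^{-1/4}\lambda$ is good. Any given positive number is passed after finitely many such steps. The constant $h$ grows at each step, but it never depends on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm vanishing}]
As we saw, we may assume that $n=3$. Let $T$ be the self-adjoint generator of $t\mapsto\pi(e_{13}(t1))$. For $u,w\in W_k$, let $Q^k_u$, $P^k_w$ and $Z^k_{uw}$ be the generators of
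$$\pi(e_{12}(ty_u)),\qquad\pi(e_{23}(tx_w)),\qquad\pi(e_{13}(ty_ux_w)),$$
where $y_u=y_{u_1}\cdots y_{u_k}$. They form a Heisenberg triple of size $D=2^k$. The product $y_ux_w$ equals $1$ if $u$ is $w$ read backwards, and $0$ otherwise. Hence $Z^k$ is $T$ times a permutation matrix, and
$$\Delta_\tau(Z^k)=(1+|T|/\tau^2)^D.$$

Let $v\in\cH$ and $\varepsilon>0$. Apply Theorem \ref{Thm small} with $\rho=1/2$, once to the pair $(y_1,y_2)$ and once to the pair $(x_1,x_2)$. Taking the larger of the two constants $h$, we obtain $(2^{-k},h)$-small sets $K_k$ and $K'_k$ such that
$$\limsup_k\|v-\one_{K_k}(Q^k)v\|\leq\varepsilon,\qquad\limsup_k\|v-\one_{K'_k}(P^k)v\|\leq\varepsilon.$$
By Corollary \ref{Cor uncertainty},
$$\limsup_k\|v-\one_{[-\delta_k,\delta_k]}(T)v\|\leq2\varepsilon,\qquad\delta_k=4^{-k}(e^{4h+4}-1).$$
Since $\delta_k\to0$, the distance from $v$ to $\ker T$ is at most $2\varepsilon$. As $v$ and $\varepsilon$ are arbitrary, $T=0$.

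Thus $\pi(e_{13}(1))=1$. Permuting the indices, we get $\pi(e_{ij}(1))=1$ for all $i\neq j$. By (\ref{Eq Steinberg}), $e_{il}(a)$ is the commutator of $e_{ij}(1)$ and $e_{jl}(a)$. Therefore $\pi$ is trivial on all the generators.
\end{proof}

\begin{rmk}
Exponential growth of $A$ alone does not imply the conclusion. If $A$ is the free algebra on two generators, its finite dimensional quotients $A'$ separate points, so the regular representations of the Lie groups $GL_3(A')$ separate the points of $E_3(A)$. This is consistent with Theorem \ref{Thm small}: in each of these representations, the spectral measure of $\chi_{ij}^k$ lives on a subspace of bounded dimension.
\end{rmk}

\section{The nuclear algebra and the Lie group}\label{Section Group}

We need a nuclear continuous inverse algebra to which Theorem \ref{Thm vanishing} applies, and for which $E_3$ is open in $GL_3$. We first give a criterion for the openness, and then construct the algebra.

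\subsection{Infinite sum algebras}

The following notion is due to Wagoner (\cite{Wag}).

\begin{dfn}
A unital algebra $R$ is an \emph{infinite sum algebra} if it has elements $x_1,x_2,y_1,y_2$ and a unital endomorphism $\phi$ such that
$$y_ix_j=\delta_{ij},\qquad x_1y_1+x_2y_2=1,\qquad\phi(a)=x_1ay_1+x_2\phi(a)y_2\quad(a\in R).$$
\end{dfn}

Our basic example is the algebra $\cB$ of bounded operators on the complex Hilbert space $\ell^2$ with basis $\delta_1,\delta_2,\dots$. Here we take
$$x_1\delta_m=\delta_{2m-1},\quad x_2\delta_m=\delta_{2m},\quad y_i=x_i^*,\quad\phi(a)=\sum_{m\geq0}x_2^mx_1ay_1y_2^m.$$
The sum converges strongly, and $\phi$ is isometric. The same formulas work over $\R$. Since $\cH\cong\ell^2\otimes\cH$, they also work for the bounded operators on any infinite dimensional Hilbert space.

The next lemma is the usual Eilenberg swindle, combined with Vaserstein's identity.

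\begin{lemma}\label{Lem swindle}
If a continuous inverse algebra $R$ is an infinite sum algebra, then $E_3(R)$ is the identity component of $GL_3(R)$.
\end{lemma}
\begin{proof}
Let $H$ be the group generated by $E_3(R)$ and the invertible diagonal matrices. The subgroup $E_3(R)$ is normal in $H$. For a unit $g$, let $[g]\in H/E_3(R)$ be the class of $\diag(g,1,1)$. It is also the class of $\diag(1,g,1)$ and of $\diag(1,1,g)$, since these matrices are conjugate under signed permutation matrices in $E_3(R)$. The identity
$$e_{21}(b)\diag(1,1+ba,1)\,e_{12}(-a)=e_{12}(-a)\diag(1+ab,1,1)\,e_{21}(b)$$
shows that $1+ab$ is a unit whenever $1+ba$ is, and that then $[1+ab]=[1+ba]$. In particular, $u_i(g)=1+x_i(g-1)y_i$ satisfies $[u_i(g)]=[g]$. Since $\phi(g)=u_1(g)u_2(\phi(g))$, we get $[\phi(g)]=[g][\phi(g)]$. Hence $[g]=1$, and $H=E_3(R)$.

By Gaussian elimination, $H$ contains a neighbourhood of $1$ in $GL_3(R)$. So $E_3(R)$ is an open subgroup, and it is path connected.
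\end{proof}

\subsection{The construction of the algebra}

Let $\cA_\fin$ be the smallest unital $\phi$-invariant subalgebra of $\cB$ containing $x_1,x_2,y_1,y_2$. It has countably infinite dimension. Our algebra will consist of the operators which are rapidly approximated along a filtration of $\cA_\fin$. The filtration must grow slowly to give nuclearity, and it must absorb the terms of Neumann series. These terms have the form
$$T_m(b;r_1,\dots,r_l)=\sum_{m_0+\cdots+m_l=m}b^{m_0}r_1b^{m_1}\cdots r_lb^{m_l}\qquad(m,l\geq0),$$
where $b^0=1$. For $l=0$ this is $b^m$, and for $m=0$ it is $r_1\cdots r_l$.

\begin{lemma}\label{Lem filtration}
There are subspaces $0=V_1\subseteq V_2\subseteq\cdots$ with union $\cA_\fin$ such that:

$(1)$ $\dim V_N\leq N$.

$(2)$ $V_NV_M\subseteq V_{32NM}$ and $\phi(V_N)\subseteq V_{8N}$.

$(3)$ For each $b\in\cA_\fin$ there is an integer $C$ such that, for all $m,l\geq0$ and $r_i\in V_{N_i}$,
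$$T_m(b;r_1,\dots,r_l)\in V_{C(m+1)^CN_1\cdots N_l}.$$
\end{lemma}
\begin{proof}
Let $v_1,v_2,\dots$ be a basis of $\cA_\fin$. For $d\geq1$ and $m\geq0$, let $\Lambda_{d,m}$ be the set of the $(m+1)^d$ elements $\sum_{i\leq d}n_iv_i$ with $n_i\in\{0,\dots,m\}$. We list some operations and give each a cost.
\begin{itemize}
\item For each triple $(d,m,b')$ with $b'\in\Lambda_{d,m}$, we take the operation $T_m(b';\cdots)$. It accepts any number $l\geq0$ of arguments, and its cost is $2^{d+4}(m+1)^{d+2}$.
\item We take the operation $\phi$. It accepts one argument, and its cost is $8$.
\end{itemize}
The sum of the reciprocals of the costs is $\pi^2/96+1/8<1/4$.

A \emph{term} is a finite planar rooted tree whose vertices are labelled by operations, each vertex having an admissible number of children. It has a value in $\cA_\fin$, and its \emph{weight} is the product of the costs of its vertices. Let $\zeta_j$ be the sum of the reciprocal weights of all terms with at most $j$ levels. Then $\zeta_0=0$ and $\zeta_{j+1}\leq\frac14\sum_{l\geq0}\zeta_j^l$, so $\zeta_j\leq1/2$ for all $j$. Hence at most $N/2$ terms have weight at most $N$. Let $V_N$ be the span of their values. This gives $(1)$ and $V_1=0$.

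All the operations are multilinear in their arguments. The operation for $(d,m,b')=(1,0,0)$ is the product and has cost $32$, so $(2)$ holds. Let $b$ lie in the span of $v_1,\dots,v_d$. The expression $T_m(b;r_1,\dots,r_l)$ is a polynomial of degree at most $m$ in each coordinate of $b$. By Lagrange interpolation, it is a linear combination of the $T_m(b';r_1,\dots,r_l)$ with $b'\in\Lambda_{d,m}$. This gives $(3)$ with $C=2^{d+4}$. The case $m=1$, $l=0$ shows that the $V_N$ exhaust $\cA_\fin$.
\end{proof}

\begin{dfn}
For $a\in\cB$ and an integer $p\geq0$, we put
$$\|a\|_p=\inf\Bigl\{\sum_NN^p\|a_N\|\Bigm|a=\sum_Na_N,\ a_N\in V_N\Bigr\},\qquad|a|_p=\sup_{N\geq1}N^p\dist(a,V_N).$$
Here $\|\cdot\|$ and $\dist$ refer to the operator norm, and $\inf\emptyset=\infty$. We define
$$\cA=\{a\in\cB\mid\|a\|_p<\infty\text{ for all }p\}.$$
\end{dfn}

\begin{pro}\label{Prop algebra}
With the norms $\|\cdot\|_p$, the space $\cA$ is an $m$-convex Fr\'echet continuous inverse algebra. It contains $\cA_\fin$, and $\phi$ restricts to a continuous endomorphism of it. As a Fr\'echet space, it is isomorphic to a complemented subspace of $s$.
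\end{pro}
\begin{proof}
We treat in turn the multiplication, the inverses and the linear structure.

The space $\{a\mid\|a\|_p<\infty\}$ is the quotient of a weighted $\ell^1$-sum of the $V_N$ by the kernel of the summation map. It is therefore a Banach space, and $\|a\|\leq\|a\|_p$. So $\cA$ is a Fr\'echet space containing $\cA_\fin$. By Lemma \ref{Lem filtration} $(2)$,
$$\|ab\|_p\leq32^p\|a\|_p\|b\|_p,\qquad\|\phi(a)\|_p\leq8^p\|a\|_p.$$
Thus the norms $32^p\|\cdot\|_p$ are submultiplicative, and $\phi$ is continuous.

To see that the unit group is open, it suffices to show that $(1-a)^{-1}\in\cA$ for $a\in\cA$ with $\|a\|\leq1/4$. Fix $p$. Separating finitely many terms from a series for $a$, we can write
$$a=b+\sum_Nr_N,\qquad b\in\cA_\fin,\quad r_N\in V_N,\quad\sum_NN^p\|r_N\|\leq\frac18.$$
Then $\|b\|\leq3/8$. Expanding the Neumann series, we get the series
$$(1-a)^{-1}=\sum_{m,l\geq0}\ \sum_{N_1,\dots,N_l}T_m(b;r_{N_1},\dots,r_{N_l}),$$
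which converges absolutely in $\cB$. Each $T_m$ here is a sum of $\binom{m+l}{l}$ products. With the constant $C$ of Lemma \ref{Lem filtration} $(3)$,
\begin{align*}
\|(1-a)^{-1}\|_p&\leq\sum_{m,l\geq0}C^p(m+1)^{Cp}\binom{m+l}{l}\Bigl(\frac38\Bigr)^m\Bigl(\frac18\Bigr)^l\\
&\leq C^p\sum_{n\geq0}(n+1)^{Cp}\,2^{-n}<\infty.
\end{align*}
Since $p$ is arbitrary, $(1-a)^{-1}\in\cA$.

We turn to the linear structure. If $a=\sum a_M$ with $a_M\in V_M$, then $\dist(a,V_N)\leq\sum_{M>N}\|a_M\|$, and so $|a|_p\leq\|a\|_p$. Conversely, for $a\in\cA$ let $b_j$ be a nearest point to $a$ in $V_{2^j}$. Then $b_0=0$ and
\begin{equation}\label{Eq telescope}
a=\sum_{j\geq1}(b_j-b_{j-1}),\qquad\|b_j-b_{j-1}\|\leq2\cdot2^{-(j-1)(p+1)}|a|_{p+1}.
\end{equation}
Hence $\|a\|_p\leq2^{p+2}|a|_{p+1}$, and the norms $|\cdot|_p$ define the topology of $\cA$. They satisfy $|a|_p^2\leq|a|_0|a|_{2p}$.

For $j\geq1$, choose an Auerbach basis of $V_{2^j}$, that is, a basis of unit vectors whose coordinate functionals have norm $1$. Adding zeros, list it as $f_\nu$ with $2^j\leq\nu<2^{j+1}$, and put $f_1=0$. Then $\|f_\nu\|_p\leq\nu^p$, so $(\lambda_\nu)\mapsto\sum\lambda_\nu f_\nu$ is a continuous map from $s$ to $\cA$. It is surjective by (\ref{Eq telescope}). By the open mapping theorem $\cA$ is a quotient of $s$, and Theorem \ref{Thm Vogt} applies.
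\end{proof}

\subsection{The Lie group}

Passing to loops makes the model space exactly $s$.

\begin{proof}[Proof of Theorem \ref{Thm main}]
Let $L\cA=C^\infty(S^1,\cA)$ with the pointwise operations. It is an $m$-convex Fr\'echet algebra. If $a\in L\cA$ and $\sup_\theta\|a(\theta)\|\leq1/4$, then $1-a(\theta)$ is invertible in $\cA$ for each $\theta$. The inverse is smooth in $\theta$, because the inversion of $\cA$ is smooth. So $L\cA$ is a continuous inverse algebra. It is also an infinite sum algebra, with the constant loops $x_i,y_i$ and with $\phi$ applied pointwise. We define
$$G=E_3(L\cA).$$

By Lemma \ref{Lem swindle}, $G$ is the identity component of the unit group of $M_3(L\cA)$. Together with Theorem \ref{Thm GN}, this proves $(2)$. The pointwise action on $L^2(S^1,\ell^2)^3$ proves $(3)$. The curves $t\mapsto e_{ij}(ta)$ are smooth one-parameter subgroups, so Theorem \ref{Thm vanishing} proves $(4)$.

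For $(1)$ we use Pe{\l}czy\'nski's decomposition method. Put $X=s\widehat{\otimes}\cA\cong L\cA$, and note that $X\cong X\oplus X$. Since $\cA$ is complemented in $s$, the space $X$ is complemented in $s\widehat{\otimes}s\cong s$. Writing $s\cong X\oplus X'$, we get
$$s\cong X\oplus X\oplus X'\cong X\oplus s.$$
Since $\C1$ is complemented in $\cA$, we can also write $X\cong s\oplus X''$, and so
$$X\cong s\oplus s\oplus X''\cong s\oplus X.$$
Therefore $X\cong s$, and the model space $M_3(L\cA)\cong X^9$ is isomorphic to $s\cong C^\infty(S^1)$.
\end{proof}

\section{Applications}\label{Section Applications}

Several kinds of actions give rise to unitary representations, and for our group they are all trivial. The following contains Corollary \ref{Cor measure}.

\begin{thm}
Let $G$ be the group of Theorem \ref{Thm main}.

$(1)$ Every homomorphism $G\to PU(\cH)$ which is continuous for the quotient of the strong topology is trivial.

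$(2)$ Let $\alpha$ be an action of $G$ on a von Neumann algebra such that $g\mapsto\omega\circ\alpha_g$ is norm continuous for each normal functional $\omega$. Then $\alpha$ is trivial.

$(3)$ Suppose that a Borel action of $G$ on a standard Borel space has a quasi-invariant $\sigma$-finite measure $\mu$. Then each $g\in G$ fixes $\mu$-almost every point.
\end{thm}
\begin{proof}
$(1)$ Conjugation gives a continuous unitary representation of $G$ on the Hilbert--Schmidt operators. It is trivial, and a unitary operator commuting with all Hilbert--Schmidt operators is a scalar.

$(2)$ In the standard form, $\alpha$ is implemented by a continuous unitary representation (\cite{Haa}).

$(3)$ Consider the Koopman representation
$$(\pi(g)f)(\xi)=\sqrt{\frac{dg_*\mu}{d\mu}(\xi)}\;f(g^{-1}\xi)$$
on the separable space $L^2(\mu)$. On each smooth one-parameter subgroup it is weakly measurable, and hence strongly continuous by von Neumann's theorem. By Theorem \ref{Thm main} $(4)$ it is trivial. So each $g$ preserves every Borel set up to a null set. It remains to apply this to a countable family of Borel sets which separates points.
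\end{proof}

A left translation by a nontrivial element of a group has no fixed point, so $(3)$ gives the second assertion of Corollary \ref{Cor measure}.

Our last application concerns Banach--Lie groups. Recall that $Sp(\cH)$ is the group of bounded invertible real linear operators on $\cH$ preserving the imaginary part of the inner product, with the norm topology.

\begin{proof}[Proof of Corollary \ref{Cor Sp}]
Let $V$ be an infinite dimensional real or complex Hilbert space. Since $V\cong V^3$, we have $GL(V)\cong GL_3(\cB(V))$. By Lemma \ref{Lem swindle} and Theorem \ref{Thm vanishing}, the identity component $GL(V)_0$ has no nontrivial continuous unitary representation. By the polar decomposition and the connectedness of $U(\cH)$, both $GL(\cH)$ and $Sp(\cH)$ are connected. This settles the case of $GL(\cH)$.

Write $\cH=V\oplus\ii V$ with a real Hilbert space $V$. The group $Sp(\cH)$ contains the operators
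$$m(g)=\begin{pmatrix}g&0\\0&(g^T)^{-1}\end{pmatrix},\qquad n_+(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad n_-(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},$$
where $g\in GL(V)_0$ and $b=b^T$. They generate $Sp(\cH)$, because every element near $1$ has the form $n_-(b')m(g)n_+(b)$. The kernel of a continuous unitary representation contains all the $m(g)$, by the first paragraph. Finally, $n_\pm(b)$ is the commutator of $m(2^{\pm1/2})$ and $n_\pm(b)$, so it lies in the kernel as well.
\end{proof}

\end{document}
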